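\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\title{Joint Embedding and Maximal Models for Complete Sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\lomegaone}{\ensuremath{L_{\omega_1,\omega}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kzero}{\boldsymbol K_0}
\newcommand{\Khat}{\hat{\boldsymbol K}}
\newcommand{\rest}{\mathord\restriction}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\begin{abstract}
We construct in ZFC a complete $\lomegaone$-sentence for which the
joint embedding property (JEP) is lost and regained cofinally often
below the first measurable cardinal.

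\textbf{Main Theorem} (cf.\ Theorems~\ref{jep} and~\ref{manymax}):
There is a complete $\lomegaone$-sentence $\phi$, with models in all
infinite cardinals, such that:
\begin{enumerate}
\item JEP holds in every strong limit cardinal.
\item If $\mu$ is infinite and no cardinal $\le\mu$ is measurable,
 then $\phi$ has $2^{2^\mu}$ non-isomorphic maximal models in
 $2^\mu$, and JEP fails in $2^\mu$.
\item If $\kappa$ is measurable, then in every $\lambda\ge\kappa$ JEP
 holds and there is no maximal model.
\end{enumerate}

Hence a Hanf number for JEP of complete sentences exists if and only if
there is a measurable cardinal, and it is never below the first one.
Boney and Souldatos obtained this lower bound with an incomplete
sentence and left the complete case open. We also show that JEP in
$\aleph_1$ for $\phi$ is independent of ZFC.
\end{abstract}

\maketitle

A complete first order theory has the joint embedding property in every
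cardinal. This paper asks how much of that regularity is left for a
complete sentence of $\lomegaone$. We show that below the first
measurable cardinal there is no point after which the behavior settles
down. If there are no measurable cardinals, a single Scott sentence has
JEP in a closed unbounded class of cardinals and fails it in a proper
class of cardinals.

Section~\ref{prelim} contains the definitions and the upper bounds that
come from large cardinals. Section~\ref{comb} defines the sentence, and
Section~\ref{main} proves the Main Theorem. We first describe the
earlier work.

Grossberg \cite[Conjecture 9.3]{Gr} conjectured that amalgamation in
abstract elementary classes has a Hanf number. Baldwin and Boney
\cite{BB} showed that a strongly compact cardinal gives an upper bound,
both for amalgamation and for joint embedding. Baldwin, Koerwien and
Souldatos \cite{BKS} gave the lower bound $\beth_{\omega_1}$ for joint
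embedding, and used colored bipartite graphs to build sentences with
arbitrarily large models and maximal models in prescribed cardinals.
An incomplete sentence can fail JEP simply because it is a disjunction,
so they asked what happens for complete sentences, and they proved that
their colorings do not yield complete examples.

Complete sentences with maximal models in several cardinals were found
by Baldwin and Souldatos \cite{BSo}. Baldwin and Shelah then found one
with maximal models cofinally below the first measurable, first under
additional set-theoretic hypotheses \cite{BSh1} and later in ZFC
\cite{BSh2}. Maximal models only produce failures of JEP. To bound the
Hanf number for JEP from below, one must also show that JEP \emph{holds}
in large cardinals. Boney and Souldatos \cite{BoS} did this for a class
of Boolean algebras of sets, with a strong submodel relation defined for
the purpose. Their class has JEP in strong limit cardinals and above the
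first measurable, and fails it in $2^\mu$ below the first measurable.
Their sentence is incomplete, and they asked whether the result extends
to the complete example of Baldwin and Shelah. We obtain the same pattern
for a complete sentence under elementary embeddings. The sentence is new,
and the construction does not depend on \cite{BSh1,BSh2}.

We borrow two ideas. From \cite{BSh1,BoS} comes the idea of a sort of
\emph{points} that cannot be enlarged because a new point would give a
countably complete ultrafilter. From \cite{BoS} comes the idea of jointly
embedding two models by identifying their sets of points. Completeness
gets in the way of both, and each needs a new argument.

The first difficulty is that finite structures must amalgamate, so a
point must be able to evade any finite set of demands. In our models each
point solves a system of linear equations over $\Z$, but it first colors
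the vertices of the system with countably many colors and answers only
for the monochromatic equations. This makes finite amalgamation trivial.
We then place a copy of one unsolvable system at every node of a tree,
and the Baire category theorem shows that no coloring evades all the
copies.

The second difficulty is that the union of two models must be made
generic again although no point can be added to it. We identify the two
sets of points by a generic bijection, and build the missing part of the
model from an independent family of functions on the points.

Our results concern joint embedding only. We do not settle the
corresponding problem for amalgamation in complete sentences
(Question~\ref{apq}).

\section{JEP and complete sentences}\label{prelim}

All vocabularies are countable. An $\lomegaone$-sentence is
\emph{complete} if it has a model and all its models satisfy the same
$\lomegaone$-sentences. \emph{Elementary} means $\lomegaone$-elementary.
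The models of a complete sentence, ordered by elementary submodel, form
an abstract elementary class with L\"owenheim--Skolem number $\aleph_0$;
see \cite[Chapter 6]{Bal}. We count $\aleph_0$ as a strong limit cardinal,
and measurable cardinals are uncountable.

\begin{Def}\label{jepdef}
A complete sentence satisfies JEP$(\lambda)$ if it has a model of
cardinality $\lambda$ and any two such models embed elementarily into a
common model. A model is \emph{maximal} if it has no proper elementary
extension.

A cardinal $\kappa$ is a \emph{Hanf number for JEP of complete sentences}
if every complete sentence that satisfies JEP$(\lambda)$ for some
$\lambda\ge\kappa$ satisfies JEP$(\lambda')$ for all $\lambda'\ge\lambda$.
\end{Def}

This is the analogue for JEP of the form of Grossberg's conjecture
discussed in \cite{BKS}. Unlike the Hanf number for existence of models,
such a cardinal is not provided by the axiom of replacement alone. The
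next lemma uses only standard arguments. The first part is the argument
of \cite{BB}, and the ultrapower in the second is used in \cite{BSh1,BoS}.

\begin{Lem}\label{upper}
\begin{enumerate}
\item A strongly compact cardinal is a Hanf number for JEP of complete
 sentences.
\item If there is a measurable cardinal, then there is a Hanf number for
 JEP of complete sentences.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\kappa$ be strongly compact, assume JEP$(\lambda)$ with
$\lambda\ge\kappa$, and let $M,N$ be models of size at least $\lambda$.
Take the union of their $\lomegaone$-elementary diagrams, written with
disjoint sets of constants. Any fewer than $\kappa$ of these sentences
concern elementary submodels of $M$ and $N$ of size $\lambda$, so they
are jointly satisfiable. By strong compactness the whole union has a
model.

(2) Let $\kappa$ be measurable. The ultrapower of a model of size at
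least $\kappa$ by a $\kappa$-complete nonprincipal ultrafilter on
$\kappa$ is a proper elementary extension. By unions of chains and the
downward L\"owenheim--Skolem theorem, such a model has elementary
extensions in all larger cardinals. So a failure of JEP in a cardinal
$\ge\kappa$ persists in all larger cardinals. Up to renaming symbols,
there is only a set of sentences. Take a cardinal $\ge\kappa$ above the
first such failure of every complete sentence that has one.
\end{proof}

We obtain our sentence from Fra\"iss\'e's construction for locally finite
structures, as in \cite{BKL}.

\begin{Fact}\label{fraisse}
Let $\Kzero$ be a class of finite structures that contains the empty
structure, is closed under isomorphism and substructure, has countably
many isomorphism types, and has amalgamation. Let $\Khat$ be the class of
structures in which every finite set lies in a substructure from
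$\Kzero$. Call $M\in\Khat$ \emph{rich} if, whenever $F\subseteq M$ is a
finite substructure and $F\subseteq F'\in\Kzero$, there is an embedding
of $F'$ into $M$ over $F$. Then the rich structures are exactly the
models of a complete $\lomegaone$-sentence, and every embedding between
rich structures is elementary.
\end{Fact}

The last assertion holds because the isomorphisms between finite
substructures of two rich structures form a back-and-forth system. Note
also that the union of a chain of rich structures is rich.

\section{Basic combinatorics}\label{comb}

In this section we define the sentence $\phi$ and compare the sizes of
the definable sets in its models.

\begin{Def}\label{frame}
A \emph{frame} consists of disjoint sets $X$ of \emph{points} and $V$ of
\emph{vertices}, relations $S\subseteq V^4$ and $O\subseteq V^2$, and a
partial function $e$ from $V^2$ to $X$. The members of $S$, $O$ and
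$\dom e$ are called \emph{constraints}. We require that the first entry
of a constraint differ from each of its other entries.

Let $U\subseteq V$ and $g\colon U^2\to\Z$. The \emph{color} of $v\in U$
is $g(v,v)$. A constraint is \emph{monochromatic} if its entries lie in
$U$ and all have the same color. We call $g$ a \emph{solution on $U$} if
the monochromatic constraints satisfy the following equations:
\begin{align*}
g(r,u)+g(r,v)&=g(r,w) &&\text{if }(r,u,v,w)\in S; \tag{S}\\
g(r,v)&=1 &&\text{if }(r,v)\in O; \tag{O}\\
g(r,v)&=0 &&\text{if }(r,v)\in\dom e. \tag{Z}
\end{align*}
For $x\in X$, a \emph{solution off $x$} is defined in the same way,
except that (Z) is not required when $e(r,v)=x$. A \emph{finite solution}
is a solution on a finite set of vertices. The frame is \emph{solvable}
if there is a solution on $V$.
\end{Def}

Every constraint has at least two distinct entries, and no color occurs
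as a term in the equations. These two remarks give the following lemma.

\begin{Lem}\label{glue}
In any frame:
\begin{enumerate}
\item Suppose $U_0,U_1$ are disjoint, $g\colon(U_0\cup U_1)^2\to\Z$
 restricts to a solution on each $U_i$, and no color occurs on both.
 Then $g$ is a solution.
\item A finite solution extends to a solution on any larger finite set,
 in which the added vertices have distinct new colors.
\item If the frame is solvable, every finite solution extends to a
 solution on $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1), a monochromatic constraint lies within $U_0$ or within $U_1$. In
(2), no constraint containing an added vertex is monochromatic. For (3),
let $p$ be a solution on a finite set $U$ and let $g$ be a solution on
$V$. Rename the colors of $g$ by an injection of $\Z$ into $\Z$ whose
range avoids the colors of $p$. The result is still a solution. Overwrite
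it by $p$ on $U^2$ and apply (1).
\end{proof}

\begin{Not}\label{class}
Let $\Khat$ be the class of frames equipped with a function
$g_x\colon V^2\to\Z$ for each $x\in X$, such that $g_x$ is a solution off
$x$. Let $\Kzero$ be the class of finite members of $\Khat$.

These are structures for the vocabulary
$\{X,V,S,O,e\}\cup\{G_n:n\in\Z\}$, where $G_n(x,u,v)$ means
$g_x(u,v)=n$. We treat $e$ as a function symbol by giving it the value
$a$ at any pair $(a,b)$ where it is undefined. So a substructure is a
subset that contains the point $e(r,v)$ whenever it contains $r,v$ and
$(r,v)\in\dom e$. The substructure generated by a finite set is finite
and has no further vertices. Thus $\Khat$ arises from $\Kzero$ as in
Fact~\ref{fraisse}.

A point $x$ \emph{realizes} a finite solution $p$ on $U$ if
$g_x\rest U^2=p$. We write $X_p$ for the set of points realizing $p$.
\end{Not}

\begin{Lem}\label{finiteap}
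$\Kzero$ satisfies the hypotheses of Fact~\ref{fraisse}.
\end{Lem}

\begin{proof}
Only amalgamation needs an argument. Let $A\subseteq B,C$ be in $\Kzero$
with $B\cap C=A$. Give $B\cup C$ the union of the two frames, with no
further constraints. For $x\in X^A$, let $g_x$ be $g_x^B\cup g_x^C$,
extended by $0$ on the remaining pairs. Every constraint belongs to $B$
or to $C$, so this is a solution off $x$. For $x\in X^B\setminus X^A$,
extend $g_x^B$ in any way that gives the vertices of $V^C\setminus V^A$
distinct new colors. Then every monochromatic constraint is a constraint
of $B$. Treat the points of $X^C\setminus X^A$ symmetrically.
\end{proof}

\emph{For the rest of the paper, $\phi$ is the complete sentence whose
models are the rich members of $\Khat$.}

\begin{Lem}\label{sizes}
Let $M\models\phi$ and let $p$ be a finite solution on $U\subseteq V^M$.
\begin{enumerate}
\item $X_p$ is infinite.
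\item For distinct $u,v\in V^M\setminus U$ there is $x\in X_p$ with
 $g_x(u,u)\ne g_x(v,v)$.
\item $|M|=|V^M|\le 2^{|X_p|}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $F$ be any finite substructure with $V^F=U$. Adding a new point
$y$ with $g_y=p$ gives a member of $\Kzero$. By richness, some point
outside $F$ realizes $p$.

(2) Extend $p$ to $U\cup\{u,v\}$ by Lemma~\ref{glue}(2) and apply (1).

(3) By (2), the functions $x\mapsto g_x(v,v)$ on $X_p$ are distinct for
distinct $v\notin U$. So $|V^M|\le\aleph_0^{|X_p|}=2^{|X_p|}$. For a
point $x$, consider the structure $\{x,r,v\}$ whose only constraint is
given by $e(r,v)=x$ and in which $g_x$ is constantly $0$. It embeds into
$M$ over $x$. Hence $e$ is onto $X^M$ and $|X^M|\le|V^M|$.
\end{proof}

The next observation is what prevents points from being added.

\begin{Lem}\label{newpoint}
If $M\subseteq N$ are in $\Khat$ and $X^N\ne X^M$, then $M$ is solvable.
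\end{Lem}

\begin{proof}
Take $y\in X^N\setminus X^M$. The values of $e$ on pairs from $V^M$ lie
in $X^M$, so none of them is $y$. Hence $g_y\rest(V^M)^2$ is a solution.
\end{proof}

\section{Joint embedding and maximal models in many cardinalities}
\label{main}

\subsection{Rich extensions with the same points}

Both halves of the Main Theorem require extending a member of $\Khat$ to
a model of $\phi$ without adding points. The old points must then realize
all finite solutions on the vertices that are still to be added. An
independent family holds enough of them in reserve.

\begin{Def}
Let $M\in\Khat$. A family $(h_i)_{i\in I}$ of functions from $X^M$ to
$\Z$ is \emph{independent over $M$} if, for every finite solution $p$ in
$M$ and every finite partial function $t$ from $I$ to $\Z$, there are
infinitely many $x\in X_p$ with $h_i(x)=t(i)$ for all $i\in\dom t$.
\end{Def}

\begin{Lem}\label{onestep}
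Let $\lambda$ be infinite, $M\in\Khat$ and $|M|\le\lambda$. Let
$(h_i)_{i\in I}$ be independent over $M$, and let $J\subseteq I$ have
size $\lambda$. Let $F\subseteq M$ be a finite substructure and
$F\subseteq F'\in\Kzero$. Then $M$ has an extension $M'\in\Khat$, with
the same points and finitely many more vertices, such that $F'$ embeds
into $M'$ over $F$ and $(h_i)_{i\in I\setminus J}$ is independent over
$M'$.
\end{Lem}

\begin{proof}
For each $y\in X^{F'}\setminus X^F$, the restriction of $g_y^{F'}$ to
$(V^F)^2$ is a solution, as in Lemma~\ref{newpoint}. By independence we
can choose distinct points of $M\setminus F$ realizing these solutions.
After renaming, we may therefore assume that $X^{F'}\subseteq X^M$, that
$F'$ and $M$ induce the same structure on $X^{F'}\cup V^F$, and that
$W=V^{F'}\setminus V^F$ is disjoint from $M$.

The frame of $M'$ is the union of the frames of $M$ and $F'$. Call a pair
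of vertices \emph{new} if at least one of its entries is in $W$. Assign
distinct indices $i(\pi)\in J$ to the new pairs $\pi$. For a point $x$,
let $\tilde g_x$ extend $g_x^M$ by
\[
 \tilde g_x(\pi)=h_{i(\pi)}(x)\qquad(\pi\text{ new}).
\]
Define $g_x^{M'}$ by cases.
\begin{enumerate}[a)]
\item If $x\in X^{F'}$, overwrite $\tilde g_x$ by $g_x^{F'}$ on
 $(V^{F'})^2$.
\item If $x\notin X^{F'}$ and $\tilde g_x\rest(V^{F'})^2$ is a solution,
 keep $\tilde g_x$.
\item Otherwise, change $\tilde g_x$ by giving the vertices of $W$
 distinct colors that do not occur on $V^F$.
\end{enumerate}
In each case $g_x^{M'}$ extends $g_x^M$. A constraint of $M'$ that is not
a constraint of $M$ lies in $V^{F'}$ and has an entry in $W$. It is
respected in cases a) and b), and is not monochromatic in case c). So
$M'\in\Khat$, and both $M$ and $F'$ are substructures of $M'$.

To check independence, let $p$ be a solution on a finite set
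$U\subseteq V^{M'}$, and let $t$ be a finite partial function from
$I\setminus J$ to $\Z$. By Lemma~\ref{glue}(2) we may assume
$V^{F'}\subseteq U$. By independence over $M$, there are infinitely many
points $x$ that realize $p\rest(U\cap V^M)^2$ in $M$, satisfy
$h_{i(\pi)}(x)=p(\pi)$ for all new $\pi\in U^2$, and satisfy
$h_i(x)=t(i)$ for all $i\in\dom t$. For these points
$\tilde g_x\rest U^2=p$. All but finitely many of them are outside $F'$,
so fall under case b) and realize $p$ in $M'$.
\end{proof}

\begin{Thm}\label{enrich}
Let $\lambda$ be infinite, $M\in\Khat$ and $|M|\le\lambda$. If there is a
family of size $\lambda$ that is independent over $M$, then $M$ is a
substructure of some $N\models\phi$ with $X^N=X^M$ and $|N|\le\lambda$.
\end{Thm}

\begin{proof}
Split the index set into blocks $J_{n,\alpha}$ of size $\lambda$, for
$n<\omega$ and $\alpha<\lambda$. We build a continuous chain in $\omega$
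rounds of $\lambda$ steps each. At the start of round $n$, list in a
sequence of length $\lambda$ all pairs $F\subseteq F'\in\Kzero$, up to
isomorphism over $F$, with $F$ a finite substructure of the current
structure. At step $\alpha$, apply Lemma~\ref{onestep} to the $\alpha$th
pair and the block $J_{n,\alpha}$. The functions in the blocks not yet
used remain independent at limit stages, because each instance of
independence concerns only finitely many vertices. The union of the chain
is rich.
\end{proof}

\subsection{Joint embedding}

\begin{Def}
Let $\lambda$ be infinite. A structure $M\in\Khat$ is
\emph{$\lambda$-full} if $|M|=\lambda$ and $|X_p|=\lambda$ for every
finite solution $p$ in $M$.
\end{Def}

\begin{Lem}\label{superpose}
Any two $\lambda$-full structures embed into a common model of $\phi$ of
cardinality $\lambda$.
\end{Lem}

\begin{proof}
Let $A,B$ be $\lambda$-full and disjoint. Call $(p,q,t)$ a \emph{task} if
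$p$ is a finite solution in $A$, $q$ is a finite solution in $B$, and $t$
is a finite partial function from $\lambda$ to $\Z$. There are $\lambda$
tasks. List them in a sequence of length $\lambda$, each infinitely
often, and enumerate $X^A$ and $X^B$ in order type $\lambda$.

We build a bijection $\sigma\colon X^A\to X^B$ and functions
$h_i\colon X^A\to\Z$ for $i<\lambda$. At step $\alpha$, fewer than
$\lambda$ points have been matched. If the $\alpha$th task is $(p,q,t)$,
choose unmatched points $x\in X^A_p$ and $y\in X^B_q$. Put $\sigma(x)=y$
and $h_i(x)=t(i)$ for $i\in\dom t$. Then match the $\alpha$th point of
$A$ and the $\alpha$th point of $B$, if they are still unmatched, with
arbitrary unmatched partners. All values $h_i(x)$ not specified in this
process are $0$.

Identify $X^A$ with $X^B$ by $\sigma$. Let $D$ have this set of points,
the vertex set $V^A\cup V^B$, and just the constraints of $A$ and of $B$.
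Call a pair \emph{mixed} if it has one entry in $V^A$ and one in $V^B$.
Assign distinct indices $i(\pi)<\lambda$ to the mixed pairs, leaving
$\lambda$ indices unused. Let $g_x^D$ extend $g_x^A\cup g_x^B$ by
$g_x^D(\pi)=h_{i(\pi)}(x)$ for mixed $\pi$. No constraint meets both
$V^A$ and $V^B$, so $D\in\Khat$, and $A$ and $B$ are substructures of $D$.

A finite solution in $D$ consists of a finite solution in $A$, a finite
solution in $B$, and values on finitely many mixed pairs. Realizing it,
with finitely many prescribed values of the unused $h_i$, is therefore
one of the tasks. So the unused $h_i$ are independent over $D$. Apply
Theorem~\ref{enrich}.
\end{proof}

\begin{Lem}\label{solvablefull}
If $M\in\Khat$ is solvable, $\lambda$ is infinite and $|M|\le\lambda$,
then $M$ has a $\lambda$-full extension.
\end{Lem}

\begin{proof}
There are at most $\lambda$ finite solutions $p$. By
Lemma~\ref{glue}(3), each extends to a solution $g$ on $V^M$. For each
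$p$, add $\lambda$ new points $y$ with $g_y=g$, and add no vertices.
\end{proof}

\begin{Thm}\label{jep}
The sentence $\phi$ has models in all infinite cardinals. Moreover:
\begin{enumerate}
\item JEP$(\lambda)$ holds for every strong limit cardinal $\lambda$.
\item If $\kappa$ is measurable and $\lambda\ge\kappa$, then
 JEP$(\lambda)$ holds and no model of cardinality $\lambda$ is maximal.
\end{enumerate}
\end{Thm}

\begin{proof}
The empty structure is solvable. So Lemmas~\ref{solvablefull}
and~\ref{superpose} give a model in each infinite cardinal. Recall that
all embeddings between models of $\phi$ are elementary.

(1) By Lemma~\ref{sizes}, every model of strong limit cardinality
$\lambda$ is $\lambda$-full. Apply Lemma~\ref{superpose}.

(2) Let $M\models\phi$ have cardinality $\lambda$. Since $\kappa$ is a
strong limit, Lemma~\ref{sizes} gives $|X^M|\ge\kappa$. So $X^M$ carries
a countably complete nonprincipal ultrafilter. Let $g(u,v)$ be the value
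that $g_x(u,v)$ takes for almost all $x$. Given a constraint, almost
every $x$ has $g_x$ agreeing with $g$ on all pairs of its entries and is
not a value of $e$ on those pairs. Hence $g$ is a solution on $V^M$.

By Lemma~\ref{solvablefull}, $M$ has both a $\lambda$-full and a
$\lambda^+$-full extension. By Lemma~\ref{superpose}, the first gives
JEP$(\lambda)$ and the second shows that $M$ is not maximal.
\end{proof}

\subsection{A structure to which no point can be added}\label{frozen}

Throughout this subsection and the next, $\mu$ is an infinite cardinal
such that no cardinal $\le\mu$ is measurable, and $X$ is a set of size
$\mu$. Let $G$ be the additive group $\Z^X$. Write $\mathbf 1\in G$ for
the constant function $1$, and $\delta_x\in G$ for the characteristic
function of $\{x\}$. The hypothesis on $\mu$ is used only through the
following theorem of \L o\'s; see \cite[Theorem 94.4]{Fu}.

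\begin{Fact}\label{los}
A homomorphism $G\to\Z$ that vanishes on every $\delta_x$ is zero.
\end{Fact}

\begin{Not}
Let $V$ be the set of $\omega$-sequences from $G\cup\{*\}$, where $*$ is
a new symbol. So $|V|=2^\mu$. Say that $(r,v)\in V^2$ \emph{splits at
$m$} if $r\rest m=v\rest m$, $r(m)=*$ and $v(m)\in G$. A pair splits at
no more than one $m$. Define a frame $\Gamma$ on $X$ and $V$ as follows.
\begin{itemize}
\item $(r,u,v,w)\in S$ if $(r,u)$, $(r,v)$ and $(r,w)$ split at the same
 $m$ and $u(m)+v(m)=w(m)$.
\item $(r,v)\in O$ if $(r,v)$ splits at some $m$ and $v(m)=\mathbf 1$.
\item $e(r,v)=x$ if $(r,v)$ splits at some $m$ and $v(m)=\delta_x$.
\end{itemize}
We call $m$ the \emph{level} of the constraint. For $x\in X$, put
$d_x(r,v)=v(m)(x)$ if $(r,v)$ splits at $m$, and $d_x(r,v)=0$ if $(r,v)$
does not split. Then $d_x$ satisfies the equation of every constraint,
except (Z) when $e(r,v)=x$.
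\end{Not}

\begin{Lem}\label{unsolvable}
$\Gamma$ is not solvable.
\end{Lem}

\begin{proof}
Suppose $g$ is a solution on $V$. As a countable product of discrete
spaces, $V$ is completely metrizable. By the Baire category theorem, some
color class $P$ of $g$ is dense in the set of extensions of some finite
sequence $s$. Choose $r\in P$ extending $s^\frown\langle*\rangle$, and
for each $f\in G$ choose $v_f\in P$ extending
$s^\frown\langle f\rangle$. All constraints among these vertices are
monochromatic. By (S), the map $f\mapsto g(r,v_f)$ is a homomorphism. By
(Z) it vanishes on each $\delta_x$, and by (O) it takes the value $1$ at
$\mathbf 1$. This contradicts Fact~\ref{los}.
\end{proof}

The functions $d_x$ make $\Gamma$ a member of $\Khat$, but not one to
which Theorem~\ref{enrich} applies. We need the $\mu$ points to realize
all of the $2^\mu$ finite solutions. We arrange this by modifying each
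$d_x$ according to a finite table.

For $n<\omega$ and finite $a\subseteq X$, the \emph{$(n,a)$-trace} of
$v\in V$ is
\[
 \bar v=\langle v(m)\rest a:m<n\rangle,\qquad\text{where }*\rest a=*.
\]
A \emph{table} is a triple $T=(n,a,q)$, where $q\colon Q^2\to\Z$ for some
finite set $Q$ of $(n,a)$-traces. There are $\mu$ tables. Given $T$, let
$c$ be the least natural number that is not a diagonal value of $q$. For
$x\in X$ and $r\ne v$ define
\begin{align*}
d_x^T(v,v)&=\begin{cases}q(\bar v,\bar v)&\text{if }\bar v\in Q,\\
 c&\text{otherwise,}\end{cases}\\
d_x^T(r,v)&=\begin{cases}q(\bar r,\bar v)&\text{if $\bar r,\bar v$ are
 distinct members of }Q,\\ d_x(r,v)&\text{otherwise.}\end{cases}
\end{align*}
Call $T$ \emph{sound} if $d_x^T$ is a solution off $x$ for every $x\in X$.

\begin{Lem}\label{tables}
For every solution $p$ on a finite set $U\subseteq V$ there is a sound
table $T$ such that $d_x^T\rest U^2=p$ for all $x\in X$.
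\end{Lem}

\begin{proof}
Choose $n$ so that distinct members of $U$ differ below $n$. Let $H$ be
the finite set $G\cap\{u(m):u\in U,\ m<n\}$. Choose a finite
$a\subseteq X$ such that:
\begin{enumerate}[(i)]
\item restriction to $a$ is injective on $H\cup(H+H)\cup\{\mathbf 1\}$;
\item if $f\in H$ and $f\rest a=\delta_y\rest a$ for some $y\in X$, then
 $f=0$ or $f=\delta_z$ for some $z\in X$.
\end{enumerate}
For (ii), note that any other $f\in H$ either takes a value outside
$\{0,1\}$ or takes the value $1$ twice. Put witnesses to this into $a$.

By (i), distinct members of $U$ have distinct $(n,a)$-traces. Let $Q$ be
the set of these traces, put $q(\bar u,\bar v)=p(u,v)$ for $u,v\in U$,
and let $T=(n,a,q)$. Then $d_x^T\rest U^2=p$ for every $x$.

Fix $x$ and a constraint of level $m$ that is monochromatic for $d_x^T$.
If its color is $c$, none of its entries has its trace in $Q$. If
$m\ge n$, all its entries have the same trace. In both cases the values
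occurring in its equation are those of $d_x$, as required.

In the remaining case, $m<n$ and each entry $v$ has the same trace as a
unique $v'\in U$. The vertices $v'$ all have the same $p$-color. Let $r$
be the first entry and $v$ any other entry. By (i), $r'\rest m=v'\rest m$.
Also $r'(m)=*$, and $v'(m)$ is a member of $H$ that agrees with $v(m)$ on
$a$. So $(r',v')$ splits at $m$, and
\[
 d_x^T(r,v)=p(r',v').
\]
If the constraint is $(r,u,v,w)\in S$, then $u'(m)+v'(m)$ and $w'(m)$
agree on $a$, so they are equal by (i). Thus $(r',u',v',w')\in S$, and
(S) follows from the same equation for $p$. If the constraint is
$(r,v)\in O$, then $v'(m)=\mathbf 1$ by (i), and (O) follows in the same
way. Finally, suppose $(r,v)\in\dom e$. By (ii), either $v'(m)$ is some
$\delta_z$, so that $(r',v')\in\dom e$, or $v'(m)=0$, so that
$(r',v',v',v')\in S$. Either way $p(r',v')=0$, which gives (Z). So $T$ is
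sound.
\end{proof}

\begin{Cor}\label{critical}
There is an unsolvable $M\in\Khat$ with $X^M=X$ and $|M|=2^\mu$, over
which there is an independent family of size $2^\mu$.
\end{Cor}

\begin{proof}
We combine the tables with Hausdorff's construction of an independent
family. Consider the triples $(T,b,t)$, where $T$ is a sound table,
$b\subseteq X$ is finite, and $t\colon\mathcal P(b)\to\Z$. There are
$\mu$ of them. Assign a triple to each $x\in X$ so that every triple is
assigned to infinitely many points. If $(T,b,t)$ is assigned to $x$, put
\[
 g_x=d_x^T,\qquad h_Y(x)=t(Y\cap b)\quad(Y\subseteq X).
\]
The $g_x$ make $\Gamma$ into a structure $M\in\Khat$, which is unsolvable
by Lemma~\ref{unsolvable}.

Let $p$ be a finite solution, let $Y_1,\dots,Y_k\subseteq X$ be distinct,
and let $n_1,\dots,n_k\in\Z$. Take $T$ from Lemma~\ref{tables}, take $b$
so that the sets $Y_j\cap b$ are distinct, and take $t$ with
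$t(Y_j\cap b)=n_j$. Each point $x$ assigned $(T,b,t)$ realizes $p$ and
has $h_{Y_j}(x)=n_j$ for all $j$. So $(h_Y)_{Y\subseteq X}$ is
independent over $M$.
\end{proof}

\subsection{$2^{2^\mu}$ nonisomorphic maximal models}

\begin{Thm}\label{manymax}
If $\mu$ is infinite and no cardinal $\le\mu$ is measurable, then $\phi$
has $2^{2^\mu}$ nonisomorphic maximal models of cardinality $2^\mu$. In
particular, JEP$(2^\mu)$ fails.
\end{Thm}

\begin{proof}
Put $\lambda=2^\mu$. Take $M$ and its independent family from
Corollary~\ref{critical}, and fix a vertex $r$ of $M$. Add new vertices
$w_\alpha$ for $\alpha<\lambda$, and no new constraints. To each new pair
of vertices assign a function from the family, except that each pair
$(r,w_\alpha)$ is assigned two functions, $h_\alpha^0$ and $h_\alpha^1$.
Use no function twice, and leave $\lambda$ functions unused.

For $\eta\colon\lambda\to\{0,1\}$, define $M_\eta\supseteq M$ by letting
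$g_x$ take at each new pair the value at $x$ of the assigned function,
with
\[
 g_x(r,w_\alpha)=h_\alpha^{\eta(\alpha)}(x).
\]
The new vertices occur in no constraint, so $M_\eta\in\Khat$. To realize
a finite solution in $M_\eta$, it suffices to realize its restriction to
$M$ and to prescribe the values of finitely many of the assigned
functions. So the unused functions are independent over $M_\eta$. By
Theorem~\ref{enrich}, $M_\eta$ extends to a model of $\phi$.

By Lemma~\ref{newpoint}, every model of $\phi$ extending $M_\eta$ has
exactly $X$ as its set of points. By Lemma~\ref{sizes}, it has
cardinality $\lambda$. So there is no strictly increasing chain of such
models of length $\lambda^++1$. Since unions of chains of models are
models, $M_\eta$ extends to a maximal model $N_\eta$, of cardinality
$\lambda$.

Suppose $j\colon N_\eta\to N_{\eta'}$ is an isomorphism that fixes $X$
pointwise. By Lemma~\ref{sizes}(2) with $U=\emptyset$, a vertex $v$ of a
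model is determined by the function $x\mapsto g_x(v,v)$. For $v=r$ and
$v=w_\alpha$ this function does not depend on $\eta$, so $j$ fixes these
vertices. Therefore $h_\alpha^{\eta(\alpha)}=h_\alpha^{\eta'(\alpha)}$
for all $\alpha$. Since $h_\alpha^0\ne h_\alpha^1$ by independence,
$\eta=\eta'$.

It follows that isomorphisms from distinct $N_\eta$ onto one fixed model
have distinct restrictions to $X$. There are only $2^\mu=\lambda$
possible restrictions. So each isomorphism class contains at most
$\lambda$ of the $N_\eta$, and there are $2^\lambda$ classes. Two
nonisomorphic maximal models do not embed into a common model.
\end{proof}

\subsection{The spectrum and the Hanf number}

Theorems~\ref{jep} and~\ref{manymax} prove the Main Theorem. Under GCH
they determine the whole joint embedding spectrum.

\begin{Cor}
Assume GCH. Then $\phi$ satisfies JEP$(\lambda)$ if and only if $\lambda$
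is a limit cardinal or some cardinal $\le\lambda$ is measurable.
\end{Cor}

Without GCH, cardinals that are neither strong limits nor of the form
$2^\mu$ are not covered. Already in $\aleph_1$ this cannot be avoided.

\begin{Thm}\label{ma}
For $\phi$, JEP$(\aleph_1)$ fails under CH and holds under
$\mathrm{MA}+\neg\mathrm{CH}$. So joint embedding in $\aleph_1$ is not
absolute for complete sentences.
\end{Thm}

\begin{proof}
The first assertion is Theorem~\ref{manymax} with $\mu=\aleph_0$. Assume
$\mathrm{MA}+\neg\mathrm{CH}$. By Lemmas~\ref{superpose}
and~\ref{solvablefull}, it is enough to show that a model $M$ of size
$\aleph_1$ that is not $\aleph_1$-full is solvable.

Let $p_0$ be a solution on a finite set $U_0$ with $X_{p_0}$ countable.
Let $\mathbb P$ consist of the solutions on finite subsets of
$V^M\setminus U_0$ that use no color of $p_0$, ordered by extension. By
Lemmas~\ref{glue}(1) and~\ref{sizes}(1), each $p\in\mathbb P$ is realized
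by infinitely many points of $X_{p_0}$.

We claim that $\mathbb P$ is ccc. Given uncountably many conditions, we
may assume that each involves exactly $k$ vertices. For each of them
choose $4k^2+1$ points of $X_{p_0}$ that realize it. Two of the
conditions, say $p$ on $U$ and $p'$ on $U'$, receive the same set of
points. One of these points, $x$, is not a value of $e$ on
$(U\cup U')^2$. Then $g_x\rest(U\cup U')^2$ is a condition extending $p$
and $p'$.

By Lemma~\ref{glue}(2), the conditions involving any given vertex outside
$U_0$ are dense. A filter meeting these $\aleph_1$ dense sets gives a
solution on $V^M\setminus U_0$ that uses no color of $p_0$. Combine it
with $p_0$ by Lemma~\ref{glue}(1).
\end{proof}

\begin{Cor}\label{hanf}
\begin{enumerate}
\item If $\kappa$ is a Hanf number for JEP of complete sentences, then
 some cardinal $\le\kappa$ is measurable.
\item A Hanf number for JEP of complete sentences exists if and only if
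 there is a measurable cardinal. In particular there is none if $V=L$.
\item If the first measurable cardinal is strongly compact, it is the
 least Hanf number for JEP of complete sentences.
\end{enumerate}
\end{Cor}

\begin{proof}
Suppose no cardinal $\le\kappa$ is measurable, and let
$\lambda=\beth_\omega(\kappa)$. Measurable cardinals are inaccessible, so
no cardinal $\le\lambda$ is measurable. Then $\phi$ satisfies
JEP$(\lambda)$ by Theorem~\ref{jep} and fails JEP$(2^\lambda)$ by
Theorem~\ref{manymax}. This proves (1). Parts (2) and (3) follow from (1)
and Lemma~\ref{upper}.
\end{proof}

Magidor \cite{Ma} showed that the hypothesis of (3) is consistent,
relative to a strongly compact cardinal. So the strongly compact upper
bound is consistently optimal even for complete sentences.

\begin{question}
Can the least Hanf number for JEP of complete sentences be strictly
larger than the first measurable cardinal?
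\end{question}

The proof of Lemma~\ref{superpose} depends on a free choice of the
bijection between the two sets of points. Over a common submodel that
freedom is lost, and one extension may add a point while the other makes
this impossible.

\begin{question}\label{apq}
Is there a complete $\lomegaone$-sentence for which amalgamation both
holds and fails cofinally often below the first measurable cardinal?
\end{question}

\end{document}
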